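\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\ES}{\mathsf{ES}}
\newcommand{\MMV}{\mathsf{MMV}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bfeps}{{\boldsymbol\varepsilon}}
\newcommand{\bfk}{{\bf k}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\tc}{\mathtt{c}}
\newcommand{\te}{\mathtt{e}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{re}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}
\title{\bf An Elementary Proof of the Dimension Bound\\ for Multiple Mixed Values}
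\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
Xu and Zhao deduced from the theory of mixed Tate motives that the multiple mixed values of weight $w\ge1$ span a $\Q$-vector space of dimension at most $F_w-1$, where $F_w$ is a Fibonacci number. In this paper, we give a short proof which uses only calculus and reduction modulo $2$, and which assumes no dimension bound for Euler sums. Its key step is that a multiple polylogarithm at $-1$ whose last exponent is at least $3$ is twice an integral combination of Euler sums. Moreover, we obtain $F_w-1$ explicit generators, and we show that the multiple mixed values together with $\log^w2$ span all Euler sums of weight $w$.

\section{Introduction and Notations}
Euler's work on double series already shows that nested harmonic sums satisfy many linear relations over $\Q$. For their alternating versions, Broadhurst \cite{Br} predicted in 1996 that the number of independent sums in each weight is a Fibonacci number. The corresponding upper bound was proved by Deligne and Goncharov \cite{DG}. Later, Xu and Zhao \cite{XZ} found that the bound drops by one for sums in which every summation index has a prescribed parity. Our purpose is to prove their theorem from first principles.

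\subsection{Euler sums and multiple mixed values}
Let $\bfk=(k_1,\dots,k_r)$ be a sequence of positive integers, of \emph{weight} $k_1+\dots+k_r$, and let $\bfeps\in\{\pm1\}^r$. The \emph{Euler sums} and the \emph{multiple mixed values} (MMVs) are
\begin{align*}
\zeta(\bfk;\bfeps)&:=\sum_{0<m_1<\dots<m_r}\ \prod_{j=1}^r\frac{\eps_j^{m_j}}{m_j^{k_j}}
&&\big((k_r,\eps_r)\ne(1,1)\big),\\
M(\bfk;\bfeps)&:=\sum_{0<m_1<\dots<m_r}\ \prod_{j=1}^r\frac{1+\eps_j(-1)^{m_j}}{m_j^{k_j}}
&&(k_r\ge2),
\end{align*}
respectively. In an Euler sum, a bar over $k_j$ records that $\eps_j=-1$. Up to powers of $2$, the multiple zeta values (MZVs), Hoffman's $t$-values \cite{Ho} and the $T$-values of Kaneko and Tsumura \cite{KT} are all MMVs.

Write $\ES_w$ and $\MMV_w$ for the $\Q$-spans of the two families in weight $w$. Multiplying out the numerators expresses an MMV by Euler sums with the same $\bfk$. Sorting the terms of an Euler sum by the parities of the $m_j$ does the converse. Hence
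\begin{equation}\label{equ:span}
\MMV_w=\operatorname{span}_\Q\{\zeta(\bfk;\bfeps):\ \bfk\text{ has weight }w,\ k_r\ge2\}.
\end{equation}

\subsection{The dimension bound}
Put $F_0=F_1=1$ and $F_w=F_{w-1}+F_{w-2}$. The theorem of Xu and Zhao \cite[Thm.~7.1]{XZ} is the inequality
\begin{equation}\label{equ:main}
\dim_\Q\MMV_w\le F_w-1\qquad(w\ge1).
\end{equation}
Their proof starts from the bound $\dim_\Q\ES_w\le F_w$ of \cite{DG} and from Deligne's generators \cite{De}, and then argues that the generator $\log^w2$ is not needed. It thus depends on mixed Tate motives and on Borel's computation of $K$-groups. Other generators of $\ES_w$ have since been found by Charlton \cite{Ch} and Machida \cite{Ma}.

The closest work to ours is that of Hirose and Sato \cite{HS2}, who proved $\dim_\Q\ES_w\le F_w$ without motives. They construct confluence relations as regularized limits of iterated integrals from $0$ to $z$ with poles at $0,-1,z,-z^2$, and then reduce these relations modulo $2$. Their construction calls on the regularization theorems of Ihara--Kaneko--Zagier and Kaneko--Yamamoto. Recently, Hirose \cite{Hi} treated MZVs by a related method; see also Seki's exposition \cite{Se}.

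From \cite{HS2} we borrow the configuration of poles, the use of the distribution relation and the idea of working modulo $2$. Unlike Hirose and Sato, we do not keep track of the depth, which plays no role in \eqref{equ:main}. This lets us replace their system of relations by a single divisibility statement: \emph{if $k_r\ge3$, then $\zeta(k_1,\dots,k_{r-1},\overline{k_r})$ is twice an integral combination of Euler sums}. It comes from the elementary integral \eqref{equ:key}, and one shuffle product then removes an exponent $\ge3$ from any position. No regularized values and no stuffle products occur. The saving of one dimension comes from carrying a form $dt/t$ through the argument.

In Section~\ref{sec:int} we fix the notation for iterated integrals and prove two standard lemmas. In Section~\ref{sec:two} we establish three reductions modulo $2$, and in Section~\ref{sec:dim} we deduce \eqref{equ:main}. Section~\ref{sec:log} is not needed for the bound. There we compare $\MMV_w$ with $\ES_w$ and recover \cite[Cor.~7.3]{XZ}.

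\section{Iterated Integrals}\label{sec:int}

\subsection{Algebraic set-up}
Consider words in the three $1$-forms
\[
\ta=\frac{dt}{t},\qquad \tb=\frac{dt}{t-1},\qquad \tc=\frac{dt}{t+1}.
\]
The same letters will denote these forms in the variable $z$. For a word $u=u_1\cdots u_n$ of length $|u|=n$ which does not begin with $\ta$, and for $0<z<1$, set
\[
I_z(u):=\int_{0<t_1<\dots<t_n<z}u_1(t_1)\cdots u_n(t_n),\qquad I_z(\emptyset):=1.
\]
Call $u$ \emph{admissible} if it neither begins with $\ta$ nor ends with $\tb$; the empty word is admissible. Then $I(u):=I_1(u)$ converges absolutely. Expanding in geometric series gives the classical formula
\begin{equation}\label{equ:word}
\zeta(\bfk;\bfeps)=(-1)^rI(y_1\ta^{k_1-1}\cdots y_r\ta^{k_r-1}),\qquad
y_j=\begin{cases}\tb&\text{if }\eps_j\cdots\eps_r=1,\\ \tc&\text{if }\eps_j\cdots\eps_r=-1.\end{cases}
\end{equation}

\begin{defn}
Let $J_w\subset\R$ be the $\Z$-span of the numbers $I(u)$, where $u$ runs through the admissible words of length $w$ which contain the letter $\ta$.
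\end{defn}

By \eqref{equ:span} and \eqref{equ:word}, $\MMV_w$ is spanned by those $I(u)$ for which $u$ ends with $\ta$. Therefore
\begin{equation}\label{equ:incl}
\MMV_w\subseteq\Q J_w.
\end{equation}
Cutting a product of two simplices into simplices shows that $I(u)I(v)$ is the sum of $I(x)$ over all shuffles $x$ of the admissible words $u$ and $v$. In particular,
\begin{equation}\label{equ:ideal}
J_w\cdot I(v)\subseteq J_{w+|v|}\qquad\text{for every admissible }v.
\end{equation}

\subsection{Distribution and differentiation}
The first lemma is a consequence of the usual distribution relation.

\begin{lem}\label{lem:dist}
If $m$ is a nonempty admissible word in $\ta,\tb$, then $I(m)\in2J_{|m|}$.
\end{lem}
\begin{proof}
The substitution $t\mapsto t^2$ turns $\ta$ into $2\ta$ and $\tb$ into $\tb+\tc$, and $m$ ends with $\ta$.
\end{proof}

The second is a case of Goncharov's differential formula \cite{Go}. Let each of $p_1,\dots,p_n$ be one of the functions $0,\,1,\,-z,\,-1/z$ of $z\in(0,1)$, with $p_1\ne0$ and $p_n\ne1$. Put $p_0=0$, $p_{n+1}=1$ and
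\[
K(p_1,\dots,p_n):=\int_{0<t_1<\dots<t_n<1}\ \prod_{i=1}^n\frac{dt_i}{t_i-p_i},
\qquad \theta_i:=d\log|p_{i+1}-p_i|,
\]
where $\theta_i:=0$ if $p_i=p_{i+1}$. Up to sign, each nonzero difference $p_{i+1}-p_i$ is a product of powers of $z$, $1-z$ and $1+z$. So \emph{each $\theta_i$ is an integral combination of $\ta,\tb,\tc$}.

\begin{lem}\label{lem:diff}
Let $K_i$ denote the integral $K=K(p_1,\dots,p_n)$ with $p_i$ deleted. Then
\[
dK=\sum_{i=1}^n(\theta_i-\theta_{i-1})K_i,
\]
where any divergent $K_i$ has coefficient zero and is omitted.
\end{lem}
\begin{proof}
Use a superscript $\delta$ for integrals taken between $t_0=\delta$ and $t_{n+1}=1-\delta$. Differentiating the $i$-th factor and then integrating over $t_i$, we get
\[
dK^\delta=\sum_{i=1}^n dp_i\int\Big(\frac1{t_{i-1}-p_i}-\frac1{t_{i+1}-p_i}\Big)\prod_{j\ne i}\frac{dt_j}{t_j-p_j}.
\]
For $1\le i<n$, the second half of the $i$-th term and the first half of the next one add up to $\theta_i(K_i^\delta-K_{i+1}^\delta)$, because
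\[
\frac{dp_{i+1}-dp_i}{(t-p_i)(t-p_{i+1})}=\theta_i\Big(\frac1{t-p_{i+1}}-\frac1{t-p_i}\Big).
\]
The two remaining halves are $-\theta_0K_1^\delta$ and $\theta_nK_n^\delta$, up to errors $O(\delta|\log\delta|^n)$ locally uniform in $z$. Now $K_i$ diverges only if $i=1$ and $p_2=0$, or if $i=n$ and $p_{n-1}=1$. In both cases $p_{i-1}=p_{i+1}$, so $\theta_i=\theta_{i-1}$. The other $K_i^\delta$ converge locally uniformly, and we may let $\delta\to0$.
\end{proof}

\section{Euler Sums Modulo Two}\label{sec:two}
In this section we work modulo $2J_w$. We remove first the letter $\tb$, then a final $\ta\ta$, and finally every $\ta\ta$.

For an admissible word $u$, let $f_u(z)$ be the integral $K$ obtained by reading the letters $\ta,\tb,\tc$ as the points $0,1,-1/z$. It is continuous on $(0,1]$, with $f_u(1)=I(u)$. If $u$ contains $\tc$, then $f_u(z)=O(z)$ as $z\to0$. The following expansion is the one underlying the confluence relations of \cite{HS1}.

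\begin{pro}\label{pro:b}
The function $f_u(z)$ is an integral combination of products $I(m)I_z(v)$, where $m$ is an admissible word in $\ta,\tb$, where $v$ is an admissible word in $\ta,\tc$, and where $|m|+|v|=|u|$. If $u$ contains $\ta$, then in each product $m$ or $v$ contains $\ta$.
\end{pro}
\begin{proof}
We use induction on $|u|$. If $u$ has no $\tc$, take $m=u$. Otherwise apply Lemma~\ref{lem:diff}, in which each $\theta_i$ is now $0$, $-\ta$ or $\tc-\ta$. By induction, $df_u$ is an integral combination of forms $I(m)I_z(v)\,\ta$ and $I(m)I_z(v)\,\tc$. Those of the shape $I(m)\,dz/z$ add up to zero, since all the others are integrable at $0$ and $f_u$ is bounded. Integrating the others from $0$ to $z$ gives products $I(m)I_z(v\ta)$ and $I(m)I_z(v\tc)$, as required.

The last assertion follows by the same induction. Indeed, if the deleted letter is $\ta$, then $p_i=0$ and $\theta_i-\theta_{i-1}$ is a multiple of $\ta$, so the integration puts a letter $\ta$ back.
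\end{proof}

Set $z=1$. The products with $m\ne\emptyset$ lie in $2J_{|u|}$ by Lemma~\ref{lem:dist} and \eqref{equ:ideal}. This proves the first reduction.

\begin{cor}\label{cor:b}
The group $J_w/2J_w$ is generated by the $I(v)$, where $v$ is an admissible word of length $w$ in $\ta,\tc$ which contains $\ta$.
\end{cor}

Next comes the key step.

\begin{pro}\label{pro:key}
If $u$ is an admissible word in $\ta,\tc$ of length $n\ge1$, then $I(u\ta\ta)\in2J_{n+2}$.
\end{pro}
\begin{proof}
For $0<s<1$ we have
\begin{equation}\label{equ:key}
2\int_s^1\frac{dz}{z(s+z^2)}=\frac1s\Big[\log\frac{z^2}{s+z^2}\Big]_{z=s}^{z=1}=-\frac{\log s}{s}.
\end{equation}
Multiply by $I_s(u)\ge0$, integrate over $s$ and exchange the integrations. This gives
\begin{equation}\label{equ:half}
I(u\ta\ta)=-\int_0^1I_s(u)\frac{\log s}{s}\,ds=2\int_0^1g_u(z)\frac{dz}z,
\qquad g_u(z):=\int_0^z\frac{I_s(u)}{s+z^2}\,ds.
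\end{equation}
We must show that $\int_0^1g_u\,dz/z\in J_{n+2}$.

Let $I_z^*(v)$ be the integral $I_z(v)$ with an extra factor $-\log t_1$ in the integrand. We claim that $g_u$ is an integral combination of functions $I_z(v)$ with $|v|=n+1$ and $I_z^*(v)$ with $|v|=n$, where $v$ does not begin with $\ta$. Note that $0\le g_u(z)\le I_z(u\ta)$, so $g_u$ vanishes at $0$. Rescaling all the variables by $z$ shows that $g_u=K(p_1,\dots,p_n,-z)$, with $p_i=0$ if $u_i=\ta$ and $p_i=-1/z$ if $u_i=\tc$.

If $n=1$, then $u=\tc$, and Lemma~\ref{lem:diff} reads
\[
dg_\tc=\log(1+1/z)\,(\tb+\tc)+\log(1+z)\,(\ta-\tb).
\]
Hence
\begin{equation}\label{equ:gc}
g_\tc(z)=I_z(\tc\ta)+I_z(\tc\tc)+I_z^*(\tb)+I_z^*(\tc).
\end{equation}
If $n\ge2$, the lemma writes $dg_u$ as an integral combination of $\ta,\tb,\tc$ multiplied by $I_z(u)$ or by functions $g_{u'}$, with $u'$ admissible of length $n-1$. Integration from $0$ appends one letter to each word, and the claim follows by induction.

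Thus $\int_0^1g_u\,dz/z$ is an integral combination of numbers $I(v\ta)\in J_{n+2}$ and of numbers $I_1^*(v\ta)$ with $|v|=n$. Since $-\log t_1=\int_{t_1}^1dt/t$, we have $I_1^*(v\ta)=\sum I(x)$, summed over all ways of forming $x$ by inserting one $\ta$ into $v\ta$ after its first letter. So these numbers lie in $J_{n+2}$ too.
\end{proof}

\begin{exa}
For $u=\tc$, formulas \eqref{equ:half} and \eqref{equ:gc} give
\[
I(\tc\ta\ta)=2\big(3I(\tc\ta\ta)+I(\tc\tc\ta)+2I(\tb\ta\ta)\big),
\]
in agreement with $I(\tc\ta\ta)=\frac34\zeta(3)$, $I(\tc\tc\ta)=\frac18\zeta(3)$ and $I(\tb\ta\ta)=-\zeta(3)$.
\end{exa}

The last reduction is a leading-word argument of the kind familiar from Radford's theorem \cite{Ra}. Words are also cut at a last double letter in \cite[Defn.~4.1]{Se}.

\begin{pro}\label{pro:aa}
Let $B_w$ be the $\Z$-span of the $I(x)$, where $x$ is an admissible word of length $w$ in $\ta,\tc$ which contains $\ta$ but no two consecutive $\ta$'s. Then $J_w=B_w+2J_w$.
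\end{pro}
\begin{proof}
Order the words of Corollary~\ref{cor:b} lexicographically from the right, with $\ta<\tc$. It suffices to show that if such a word $x$ contains $\ta\ta$, then modulo $2J_w$ the number $I(x)$ is an integral combination of the integrals of smaller such words.

Cut $x$ after its last $\ta\ta$. Then $x=uv$, where $u$ ends with $\ta\ta$ and $v$ is a possibly empty product of blocks $\tc$ and $\tc\ta$. By Proposition~\ref{pro:key} and \eqref{equ:ideal}, we have $I(u)I(v)\in2J_w$. So we need only check that each way of shuffling $u$ and $v$, other than concatenation, gives a word $y<x$.

In such a shuffle, let $v'\ne\emptyset$ be the part of $v$ placed before the last letter of $u$, and write $v=v'v''$. If $v'$ ends with $\tc$, then $x$ ends with $\tc v''$ and $y$ ends with $\ta v''$. Otherwise $v'$ ends with $\tc\ta$. In $y$, the last letter of $u$ is preceded either by the previous letter of $u$ or by the last letter of $v'$, and both are $\ta$. Thus $x$ ends with $\tc\ta v''$ and $y$ ends with $\ta\ta v''$. In both cases $y<x$.
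\end{proof}

\section{Dimension Bound for MMVs}\label{sec:dim}

\begin{thm}\label{thm:main}
For $w\ge1$, every MMV of weight $w$ is a $\Q$-linear combination of the numbers
\begin{equation}\label{equ:gens}
\zeta(k_1,\dots,k_{r-1},\overline{k_r}),\qquad k_j\in\{1,2\},\quad k_1+\dots+k_r=w,\quad \bfk\ne(1,\dots,1).
\end{equation}
In particular, $\dim_\Q\MMV_w\le F_w-1$.
\end{thm}
\begin{proof}
By Proposition~\ref{pro:aa}, multiplication by $2$ is surjective on the finitely generated abelian group $J_w/B_w$. This group is therefore finite, and \eqref{equ:incl} gives $\MMV_w\subseteq\Q J_w=\Q B_w$. By \eqref{equ:word}, the generators of $B_w$ are the numbers \eqref{equ:gens} up to sign. There are $F_w$ compositions of $w$ into parts $1$ and $2$, and one of them is excluded.
\end{proof}

\section{MMVs and Powers of $\log 2$}\label{sec:log}
We now show by the same method that \eqref{equ:incl} is an equality.

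\begin{thm}\label{thm:equal}
For $w\ge1$ we have $\MMV_w=\Q J_w$. Thus the numbers \eqref{equ:gens} span exactly $\MMV_w$.
\end{thm}
\begin{proof}
Let $W_n$ be the free abelian group on the admissible words of length $n$ ending with $\ta$, and extend $u\mapsto f_u$ linearly. For $y\in W_n$, Lemma~\ref{lem:diff} gives
\[
df_y=f_{Dy}\,\tc+f_{D'y}\,\ta.
\]
Here $D'y$ is an integral combination of admissible words, and $D\colon W_n\to W_{n-1}$ is the sum, over all adjacent pairs $\tb\tc$ or $\tc\tb$ in a word, of the replacements $\tb\tc\mapsto\tc-\tb$ and $\tc\tb\mapsto\tb-\tc$.

In the letters $\ta$, $\tb$ and $\te:=\tc-\tb$, the replacements become $\tb\te\mapsto\te$ and $\te\tb\mapsto-\te$, and all other pairs contribute zero. Every monomial $x\in W_{n-1}$ in these letters which contains $\te$ lies in $DW_n$. Indeed, write $x=x'\te x''$ with no $\te$ in $x'$. Then $D(x'\tb\te x'')-x$ involves only monomials whose first $\te$ is further to the right, so descending induction on that position applies.

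Let $N_n$ be the $\Z$-span of the products $I(m)I_z(v)$ as in Proposition~\ref{pro:b} with $m\ne\emptyset$ and $|m|+|v|=n$. We claim that
\begin{equation}\label{equ:claim}
I_z(v)\in N_n+\{f_y:y\in W_n\}
\end{equation}
for every admissible word $v$ of length $n$ in $\ta,\tc$ which contains $\ta$. If $v$ ends with $\ta$, then $I_z(v)=f_v$ and $v\in W_n$. Otherwise $v=v'\tc$, and by induction $f_{y'}-I_z(v')\in N_{n-1}$ for some $y'\in W_{n-1}$. The monomials of $y'$ without $\te$ contribute constants in $N_{n-1}$ and can be dropped. So we may assume that $y'=Dy$ with $y\in W_n$. Then
\[
d\big(f_y-I_z(v)\big)=\big(f_{y'}-I_z(v')\big)\,\tc+f_{D'y}\,\ta.
\]
Expand $f_{D'y}$ by Proposition~\ref{pro:b}, and integrate from $0$ as in its proof. The constant $f_y(0^+)$ and the integral of the first term lie in $N_n$. Modulo $N_n$, the second term gives an integral combination of functions $I_z(v''\ta)=f_{v''\ta}$ with $v''\ta\in W_n$. This proves \eqref{equ:claim}.

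Setting $z=1$ in \eqref{equ:claim} and using Corollary~\ref{cor:b}, we obtain $J_w=I(W_w)+2J_w$. As before, $I(W_w)$ has finite index in $J_w$, and its $\Q$-span is $\MMV_w$.
\end{proof}

\begin{cor}\label{cor:log}
For $w\ge1$ we have
\[
\ES_w=\MMV_w+\Q\log^w2\qquad\text{and}\qquad \log(2)\cdot\MMV_w\subseteq\MMV_{w+1}.
\]
\end{cor}
\begin{proof}
At $z=1$, every product in Proposition~\ref{pro:b} lies in $J_w$, with the possible exception of $I(\tc^w)=(\log^w2)/w!$. This gives the first assertion. The second is \eqref{equ:ideal} with $v=\tc$.
\end{proof}

\begin{re}
(i). By Theorem~\ref{thm:main} and Corollary~\ref{cor:log}, the $F_w$ sums $\zeta(k_1,\dots,k_{r-1},\overline{k_r})$ of weight $w$ with all $k_j\in\{1,2\}$ span $\ES_w$. This family was proposed by Zlobin; see \cite{Zh}.
(ii). We prove no linear independence. In particular, we do not claim that the sum in Corollary~\ref{cor:log} is direct, or that equality holds in \eqref{equ:main}.
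\end{re}

\end{document}
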